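# Chaotifying Continuous-Time Nonlinear Autonomous Systems with a Prescribed Lyapunov Spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yu and Chen proposed to chaotify a stable continuous-time system by bounded static feedback. They proved global boundedness, but their criterion for chaos assumes the desired Lyapunov exponents. This paper proves that the exponents can be assigned. Under an explicit condition on the linearized plant, one arbitrarily small function of one state variable realizes, to any accuracy, every positive-zero-negative spectrum allowed by Liouville's formula. This includes the maximal number $n-2$ of positive exponents. The spectrum is attained for almost every initial state in an open set, and it survives small changes of the plant. For all stable third-order linear plants without direct action of the input on the measured variable, and almost all such plants of higher order, chaotification is possible exactly when the Nyquist curve crosses the real axis. If the control matrix is free, every continuously differentiable system with an equilibrium can be chaotified.

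## 1. Introduction

The aim of chaotification is to make a regular system chaotic by a small control input. In discrete time, feedback can place Lyapunov exponents directly [2]. In continuous time, the available techniques include delayed feedback [3], impulsive inputs [4], and state feedback that copies a known chaotic system [5]. Harmonic balance [6] and root-locus arguments [7] predict chaos in loops with one static nonlinearity. Shen, Yu, Lü and Chen [8–10] design systems with many positive exponents by placing eigenvalues at equilibria, and confirm the exponents numerically. Proofs of robust chaos are available for piecewise-linear maps [11, 12]. To the author's knowledge, no earlier theorem assigns the spectrum of a chaotic flow by static output feedback around a given plant.

Yu and Chen [1] consider two settings for a nonlinear plant:

(i) a general system with a bounded controller and a free control matrix;

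(ii) a cascade of two stable subsystems, with a bounded controller that measures one and drives the other.

For (ii), their Theorem 1 gives global boundedness. Their Theorem 2 derives chaos from six conditions, the sixth being that the exponents already have the required signs. Thus it leaves open whether a suitable controller exists.

The difficulty is that exponents depend on whole orbits, while the designer has only a function of one variable. Here this function is shaped near the peak of an oscillation, where it can deliver any prescribed piecewise-linear kick. A sequence of kicks then builds a return map whose exponents can be estimated. This solves the assignment problem in setting (i) for every plant, and in setting (ii) under a condition that can be checked in advance.

Section 2 states the problem. Section 3 contains the construction, the main theorem and the criteria for applying it. Section 4 gives examples, and Section 5 concludes.

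## 2. Problem Description

Let $n\ge3$, let $F$ be $C^1$ near the origin of $\mathbb R^n$ with $F(0)=0$, and put $A=DF(0)$. Setting (i) is

$$\dot x=F(x)+BG(x),\qquad G(x)=[g_1(x_1),\dots,g_n(x_n)]^T,\quad |g_i|\le\varepsilon, \tag{1}$$

where the gains are absorbed in the $g_i$. Setting (ii) is

$$\begin{cases}\dot x_{1,m}=A_{11}x_{1,m}+f(x_{m+1,n})\\ \dot x_{m+1,n}=A_{22}x_{m+1,n}+B_{21}[g_1(x_1),\dots,g_m(x_m)]^T.\end{cases}\tag{2}$$

Here $x_{1,m}=[x_1,\dots,x_m]^T$, the vector $x_{m+1,n}$ holds the other variables, $A_{11}$ and $A_{22}$ are Hurwitz, and $f$ is bounded on bounded sets.

If only $g_1$ is used, (2) is a special case of

$$\dot x=F(x)+b\,g(cx),\qquad cb=0, \tag{3}$$

with a column $b$ and a row $c$. The transfer function of the linearized plant is

$$H(s)=c(sI-A)^{-1}b=\frac{p(s)}{q(s)},\qquad q(s)=\det(sI-A),\quad \deg p\le n-2 .$$

The controller will be the continuous function

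$$g(y)=\operatorname{sat}_\varepsilon\Big(\kappa y+\sum_\nu a_\nu\sqrt{(y-y_\nu)_+}\Big), \tag{4}$$

where the sum is finite, $y_+=\max(y,0)$, and $\operatorname{sat}_\varepsilon$ clips to $[-\varepsilon,\varepsilon]$.

A *chaotic spectrum* is a list

$$\lambda_1\ge\dots\ge\lambda_k>\lambda_{k+1}=0>\lambda_{k+2}\ge\dots\ge\lambda_n,\qquad 1\le k\le n-2 .$$

Let $\phi_t$ be the closed-loop flow, and let $s_1\ge s_2\ge\cdots$ denote singular values. The orbit of $x$ *realizes the spectrum within $\delta$* if

$$\limsup_{t\to\infty}\Big|\frac1t\log s_i(D\phi_t(x))-\lambda_i\Big|<\delta\ \text{ for all } i,\qquad \lim_{t\to\infty}\frac1t\log s_{k+1}(D\phi_t(x))=0 .$$

For small $\delta$, such an orbit has exactly $k$ positive exponents.

Two restrictions are unavoidable. A bounded orbit that stays away from equilibria has a zero exponent along the flow. Also, (2) has constant divergence, so its exponents add up to $\operatorname{tr}A<0$. The problem is to realize every chaotic spectrum with this sum.

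## 3. General Principles and Design Criteria

### 3.1 Design Principles

Put $d=n-1$. A frequency $\omega>0$, with period $T=2\pi/\omega$, is a *regular crossing* if the following hold.

**(R1)** The polynomials $p,q$ are coprime, and $H(\mathrm i\omega)=1/\kappa$ is real and nonzero. Consequently

$$q(s)-\kappa p(s)=(s^2+\omega^2)\,q_0(s),\qquad q_0(s)=\prod_{j=2}^{d}(s-\zeta_j). \tag{5}$$

**(R2)** With $\zeta_1=0$ and $\mu_j=e^{T\zeta_j}$, the ratios $\mu_i/\mu_j$, $i\ne j$, are pairwise distinct.

**(R3)** $\frac{d}{d\omega}\operatorname{Im}H(\mathrm i\omega)\ne0$.

By (R2), the $\mu_j$ are distinct, so the roots of (5) are simple. The residue of $p/(q-\kappa p)$ at $\mathrm i\omega$ is

$$r_1=-\frac1{\kappa^2H'(\mathrm i\omega)}=\frac{p(\mathrm i\omega)}{2\mathrm i\omega\,q_0(\mathrm i\omega)} .$$

Given (R1) and (R2), condition (R3) therefore says that $\operatorname{Re}r_1\neq0$, or equivalently

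$$\operatorname{Im}\big[p(\mathrm i\omega)/q_0(\mathrm i\omega)\big]\ne0 . \tag{6}$$

The design has four parts.

1) *Create an oscillation.* The matrix $A_\kappa=A+\kappa bc$ has characteristic polynomial (5). Hence $\dot\xi=A_\kappa\xi$ has a harmonic solution $\xi_*$ with $c\xi_*(t)=\cos\omega t$. Put $v=\dot\xi_*(0)$, so that $cv=0$ and $cA_\kappa v=-\omega^2$.

Let $V\cong\mathbb R^d$ be spanned by $\xi_*(0)$ and the real invariant subspace for $\zeta_2,\dots,\zeta_d$. Let $\Pi$ project onto $V$ along $v$, and define

$$M=e^{TA_\kappa}|_V,\qquad \beta=\Pi b,\qquad \gamma=c|_V,\qquad \Delta=\det M=e^{T\operatorname{tr}A}.$$

Then $\gamma\beta=0$, the eigenvalues of $M$ are the $\mu_j$, and

$$\gamma M^l\beta=ce^{lTA_\kappa}b=2\operatorname{Re}r_1+\sum_{j\ge2}r_j\mu_j^l .$$

The residues $r_j$ at $\zeta_j$ are nonzero by coprimality. So all components of $\beta$ and $\gamma$ in an eigenbasis of $M$ are nonzero. In particular, $(M,\beta)$ is controllable.

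2) *Kick at the peak.* For a piecewise-linear function $\Psi(Y)=\sum\alpha_\nu(Y-Y_\nu)_+$ with finitely many distinct corners $Y_\nu$, put

$$h(Y)=\frac{\sqrt2\,\omega}{\pi}\sum\alpha_\nu\sqrt{(Y-Y_\nu)_+}\,.$$

Direct integration gives the Abel transform

$$\int_{\mathbb R}h\big(Y-\tfrac12\omega^2\theta^2\big)\,d\theta=\Psi(Y). \tag{7}$$

For a large gain $\sigma$ and a small $\eta>0$, use the following instance of (4):

$$g(y)=\operatorname{sat}_\varepsilon\Big(\kappa y+\frac{\sqrt\eta}{\sigma}\,h\Big(\frac{\sigma y-1}{\eta}\Big)\Big). \tag{8}$$

Fix a closed ball $\mathcal B$ containing $\xi_*$ in its interior, and put $\xi=\sigma x$. Given $\eta$, all large $\sigma$ make the saturation inactive on $\mathcal B$ and turn (3) into

$$\dot\xi=A_\kappa\xi+R(\xi)+b\sqrt\eta\,h(Y),\qquad Y=\frac{c\xi-1}{\eta},\qquad \|R\|_{C^1(\mathcal B)}<\eta^2, \tag{9}$$

where $R(\xi)=\sigma F(\xi/\sigma)-A\xi$. The return map of (9) will be close to

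$$L_\Psi(z)=M\big(z+\beta\,\Psi(\gamma z)\big).$$

3) *Vary the kick from turn to turn.* If successive peaks have different heights, they use different parts of the graph of $\Psi$.

4) *Compose the kicks* into a folding map with the required expansion and contraction rates.

Part 2 is a grazing return map in the spirit of Nordmark [13]. Realizing dynamics by compositions of Hénon-like maps is an idea of Turaev [14]. The folds in part 4 are of Lozi type [11].

### 3.2 Theoretical Analysis

The main result is as follows.

**Theorem 1** Suppose that $\operatorname{tr}A<0$ and that (3) has a regular crossing. Take any chaotic spectrum with sum $\operatorname{tr}A$, and any $\varepsilon,\delta>0$. Then there is a controller (4) with the following properties.

1) Solutions starting in a certain nonempty open set $U$ are unique and stay in $\|x\|<\varepsilon$. For Lebesgue-almost every $x\in U$, the orbit realizes the spectrum within $\delta$.

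2) There is a hyperbolic invariant set, the suspension of a full shift, with topological entropy greater than $\lambda_1+\dots+\lambda_k-\delta$. All its orbits realize the spectrum within $\delta$.

3) Properties 1) and 2) persist, with the same controller, under $C^1$-small changes of $F$.

4) If the system has the form (2), every solution is bounded for $t\geq0$.

Properties 2) and 4) can also be obtained with a $C^\infty$ controller bounded by $\varepsilon$.

The proof uses five lemmas. Parametrize a cross-section $\Sigma$ by

$$\iota(z)=\xi_*(-T/2)+\eta\,e^{-TA_\kappa/2}z,\qquad z\in V .$$

**Lemma 1** Fix $\Psi$ and a compact set $K\subset V$. For small $\eta$, the solution of (9) from $\iota(z)$, $z\in K$, is unique and returns to $\Sigma$ at a point $\iota(P(z))$ after time $T+O(\eta)$. Moreover,

$$P(z)=L_\Psi(z)+o(1).$$

The maximum of $Y$ during the turn is $\bar Y(z)=\gamma z+o(1)$. The *grazing set*, where $\bar Y(z)$ equals some $Y_\nu$, is closed and has measure zero. Outside it, $P$ is $C^1$ and

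$$DP(z)=M\big(I+\Psi'(\bar Y(z))\,\beta\gamma\big)+o(1). \tag{10}$$

There, the derivative of the flow during the turn is bounded, and so is its inverse. All estimates are uniform in $z$ and $R$ as $\eta\to0$.

*Proof.* First, consider the size of any solution. Write $\xi=\xi_*+\eta e^{tA_\kappa}w$ on $[-T/2,3T/4]$, with $w(-T/2)=z$. Then

$$\dot w=e^{-tA_\kappa}\big[\eta^{-1/2}b\,h(Y)+\eta^{-1}R(\xi)\big],\qquad Y=\frac{\cos\omega t-1}{\eta}+ce^{tA_\kappa}w .$$

Work up to the first time at which $\|w\|$ reaches a constant $C_0$, and put $t=\sqrt\eta\,\theta$. For a large $\Theta$ depending on $C_0$, one has $Y<\min Y_\nu$ when $|\theta|\ge\Theta$, and there $\dot w=O(\eta)$.

In the layer $|\theta|\le\Theta$, one has $dw/d\theta=b\,h(Y)+O(\sqrt\eta)$. Since $cb=0$, it follows that $cw=\gamma z+O(\sqrt\eta)$. Thus

$$Y=\gamma z-\tfrac12\omega^2\theta^2+O(\sqrt\eta),\qquad w=z+b\int_{-\infty}^{\theta}h\big(\gamma z-\tfrac12\omega^2\vartheta^2\big)d\vartheta+o(1).$$

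The main term of $w$ has a bound independent of $C_0$. If $C_0$ exceeds this bound, it is never reached for small $\eta$. By (7), $w=z+b\Psi(\gamma z)+o(1)$ after the layer.

Next, $c\dot\xi=c(A_\kappa\xi+R(\xi))$ is $C^1$ in time, and $\dot\xi=v+O(\sqrt\eta)$ in the layer. Therefore

$$\frac{d^2Y}{d\theta^2}=c(A_\kappa+DR)\dot\xi=-\omega^2+O(\sqrt\eta). \tag{11}$$

So $Y$ has a single maximum $\bar Y=\gamma z+o(1)$, and it crosses each level $Y_\nu<\bar Y$ transversally.

The difference of two solutions, with outputs $Y$ and $\tilde Y$, solves a linear equation. Its only possibly unbounded coefficient is a multiple of $\int_0^1h'((1-\rho)Y+\rho\tilde Y)\,d\rho$. Near a transversal crossing, this coefficient is bounded in $L^{3/2}$, so Gronwall's inequality gives uniqueness. At a tangency with $Y_\nu$, (11) keeps every solution in $Y\le Y_\nu$. The $\nu$-th term of $h$ vanishes there, so uniqueness holds again.

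Uniqueness implies continuous dependence, so the grazing set is closed. As one solution approaches a non-grazing solution, the above coefficient converges to $h'(Y)$ almost everywhere, and hence in $L^1$. The flow is therefore $C^1$ there, and its derivative solves the variational equation.

A turn that grazes $Y_\nu$ is a non-grazing solution of the equation with the $\nu$-th term deleted. It passes through the $C^1$ manifold

$$c\xi=1+\eta Y_\nu,\qquad c(A_\kappa\xi+R(\xi))=0,$$

which has dimension $n-2$. Flowing backward, the grazing set lies in countably many $C^1$ images of pieces of this manifold. It is therefore null in $\Sigma$.

Now take a non-grazing turn, and define an increasing variable $\vartheta$ by $Y=\bar Y-\frac12\omega^2\vartheta^2$. By (11), $d\vartheta/d\theta=1+o(1)$. Integrating each term of $h'$ separately gives

$$\int|h'(Y)|\,d\theta=O(1),\qquad \int h'(Y)\,d\theta=\Psi'(\bar Y)+o(1).$$

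In the layer, the variational equation for $w$ has coefficient $h'(Y)\,bc$, up to an error of $L^1$ norm $O(\sqrt\eta)$. Outside the layer, its coefficient is $O(\eta^2)$. Since $(bc)^2=0$, the fundamental matrix is $I+bc\int^\theta h'(Y)+o(1)$. It is bounded with bounded inverse, and equals $I+\Psi'(\bar Y)bc+o(1)$ after the layer.

Finally, for bounded $\rho$,

$$\eta^{-1}e^{TA_\kappa/2}\big[\xi(T/2+\eta\rho)-\xi_*(T/2)\big]=\rho v+e^{TA_\kappa}w+O(\eta).$$

The solution meets $\Sigma$ when this vector lies in $V$. This happens transversally, for a bounded $\rho$. In these coordinates, projection onto $V$ along the vector field is $\Pi+o(1)$. The formulas for $P$ and $DP$ follow. ∎

The next lemma uses a theorem of San Martin and Tonelli [15, 16]: *a subsemigroup of $SL_d(\mathbb R)$ that has nonempty interior and acts transitively on $\mathbb R^d\setminus\{0\}$ is the whole group.*

**Lemma 2** There is an $N_0$ such that, for $N\ge N_0$, every real matrix of determinant $\Delta^N$ is a product of $N$ matrices $M(I+t_j\beta\gamma)$ with $t_j\in\mathbb R$.

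*Proof.* Put $\bar M=\Delta^{-1/d}M$, $\mathcal U=\{I+t\beta\gamma:t\in\mathbb R\}$ and $\mathcal G_N=(\bar M\mathcal U)^N$. It must be shown that $\mathcal G_N=SL_d(\mathbb R)$ for large $N$.

First, let $\mathcal Z_N$ be the Zariski closure of $\mathcal G_N$ in $SL_d(\mathbb C)$. It is irreducible, and $\mathcal Z_N\bar Mu\subset\mathcal Z_{N+1}$ for $u\in\mathcal U$. The dimensions are constant from some $N_1$ on, and then these inclusions are equalities. Hence $\mathcal Z_{N_1}$ is invariant under right multiplication by $M^l\mathcal UM^{-l}$ for all $l\ge1$.

In an eigenbasis of $M$, the Lie algebra of its stabilizer thus contains

$$M^l\beta\gamma M^{-l}=\sum_{i,j}\beta_i\gamma_j(\mu_i/\mu_j)^l\,e_ie_j^T .$$

By (R2) and the Vandermonde determinant, it contains every $e_ie_j^T$ with $i\ne j$. So $\mathcal Z_{N_1}=SL_d(\mathbb C)$. The polynomial parametrization of $\mathcal G_{N_1}$ then has full rank at some real point, and $\mathcal G_{N_1}$ has nonempty interior.

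Next comes transitivity, which is a standard question for rank-one bilinear systems [17]. Let $z,z'\ne0$. The set $\mathcal G_{N_1}z$ has interior, so it contains a point $z^0$ with $\gamma M^jz^0\ne0$ for $0\le j<d$. Consider the recursion $z^{j+1}=\bar M(z^j+\beta u_j)$.

By controllability, $(u_0,\dots,u_{d-1})\mapsto z^d$ is an affine bijection. The outputs $\gamma z^j$, $j<d$, are affine in the inputs and are nonzero at zero input. One can therefore keep them all nonzero while placing $z^d$ in the interior of $\mathcal G_{N_1}^{-1}z'$. The gains $t_j=u_j/\gamma z^j$ show that $z'\in\mathcal G_{2N_1+d}\,z$. The cited theorem now gives $\bigcup_N\mathcal G_N=SL_d(\mathbb R)$.

It remains to bound $N$. Multiplying $\mathcal G_{N_1}$ by the inverse of one of its interior points shows that some $\mathcal G_{N_2}$ is a neighborhood of $I$. The interiors of its powers increase to the whole connected group. Hence some $\mathcal G_{N_3}$ contains the compact set $SO(d)\cup SO(d)\bar M^{-1}$.

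Then $\mathcal G_{2N_3+1}$ contains $O\mathcal UO^{-1}$ for every rotation $O$. Since $\gamma\beta=0$, these sets include all elementary matrices $I+te_ie_j^T$, $i\neq j$. Gaussian elimination writes each element of $SL_d(\mathbb R)$ as a product of a fixed number of them. So some $\mathcal G_{N_0}$ is the whole group, and then so is every later $\mathcal G_N$. ∎

**Lemma 3** Let $N\ge4d$, let $Q_0\subset V$ be compact, and let $\psi_0,\dots,\psi_{N-1}$ be continuous and piecewise linear. Put $Q_{j+1}=L_{\psi_j}(Q_j)$. There are a compactly supported continuous piecewise-linear $\Psi$ and points $z^0,\dots,z^N=z^0$ such that

$$L_\Psi(z^j+z)=z^{j+1}+L_{\psi_j}(z)\quad\text{for } z\text{ near }Q_j,$$

and the sets $z^j+Q_j$, $0\le j<N$, are disjoint.

*Proof.* The $N$-periodic solutions $(z^j,u_j)$ of $z^{j+1}=M(z^j+\beta u_j)$ form a shift-invariant vector space. By controllability, one of them goes from $0$ to a point with $\gamma z\neq0$, returns to $0$ at time $2d$, and then rests. Its output vanishes at more than $N/2$ consecutive times, so it has least period $N$.

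If $\gamma z^i=\gamma z^j$ held on the whole space for some $0\le i<j<N$, every output would have period $j-i$. This is impossible, so some solution has $N$ distinct outputs.

Choose $\rho$ with $|\gamma z|\le\rho-1$ on all the $Q_j$. Scale that solution until the intervals $|Y-\gamma z^j|\le\rho$ are disjoint. On the $j$-th interval put $\Psi(Y)=u_j+\psi_j(Y-\gamma z^j)$, and extend piecewise linearly with compact support. ∎

The target map is built next. Fix numbers $\chi_1>\dots>\chi_k>0>\chi_{k+1}>\dots>\chi_d$ with sum $\operatorname{tr}A$. Put

$$\chi_+=\sum_{i\le k}\chi_i,\qquad \chi_-=\sum_{j>k}|\chi_j|>\chi_+ .$$

Let $Z$ be the triangular wave given by $Z(y)=(-1)^\nu(y-\nu)$ for $|y-\nu|\le\frac12$, $\nu\in\mathbb Z$. For a large $\tau$ and $i\le k<j$, let $S_{ij}$ change only the coordinates $i$ and $j$, by

$$(z_i,z_j)\mapsto\big(Z(a_{ij}z_i)+z_j/4,\ -z_i/4\big),\qquad a_{ij}=\exp\big(\tau\chi_i|\chi_j|/\chi_-\big).$$

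Let $\Lambda$ fix the first $k$ coordinates and multiply $z_j$, $j>k$, by $16^k\exp(-\tau|\chi_j|(1-\chi_+/\chi_-))$. Put $S_{*j}=S_{kj}\circ\dots\circ S_{1j}$ and $S_{i*}=S_{id}\circ\dots\circ S_{i,k+1}$. Maps acting on disjoint coordinates commute, so

$$\Phi:=\Lambda\circ S_{*d}\circ\dots\circ S_{*,k+1}=\Lambda\circ S_{k*}\circ\dots\circ S_{1*}. \tag{12}$$

A *branch matrix* is any matrix obtained from the chain rule for $\Phi$, with the sign $Z'=\pm1$ chosen freely in each factor. Its determinant is $e^{\tau\operatorname{tr}A}$, because $\det DS_{ij}=1/16$.

Let $E_\ell$ be the orthogonal projection of the exterior power $\wedge^\ell\mathbb R^d$ onto $e_1\wedge\dots\wedge e_\ell$. Let $\mathcal J$ be the open set of matrices $J$ that satisfy, with a suitable sign for each $\ell$,

$$\big\|e^{-\tau(\chi_1+\dots+\chi_\ell)}\wedge^\ell J\pm E_\ell\big\|<\tfrac1{10},\qquad \ell=1,\dots,d. \tag{13}$$

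**Lemma 4** For large $\tau$, the map $\Phi$ sends $Q=[-1,1]^d$ into its interior, and all branch matrices lie in $\mathcal J$. Moreover, $\Phi$ has a hyperbolic invariant set in the interior of $Q$ that avoids the corners of $Z$. On this set, $\Phi$ is conjugate to a full shift on at least $8^{-k(d-k)}e^{\tau\chi_+}$ symbols.

*Proof.* Each $S_{ij}$ preserves $Q$ and puts the two changed coordinates in $[-\frac34,\frac34]$. Every coordinate is changed at least once, and $\|\Lambda\|\le1$. This proves the first claim.

As $\tau\to\infty$, direct multiplication gives

$$DS_{*j}=\operatorname{diag}(\pm a_{1j},\dots,\pm a_{kj},0,\dots,0)+O(1), \tag{14}$$

$$(DS_{i*})^{-1}=\operatorname{diag}(0,\dots,0,\pm16a_{i,k+1},\dots,\pm16a_{id})+O(1). \tag{15}$$

Let $J$ be a branch matrix. For $\ell\le k$, (14) yields $\wedge^\ell DS_{*j}=a_{1j}\cdots a_{\ell j}(\pm E_\ell+o(1))$. Also $\prod_ja_{ij}=e^{\tau\chi_i}$, while $\wedge^\ell\Lambda$ has norm one and fixes $e_1\wedge\dots\wedge e_\ell$. The first form in (12) gives (13).

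For $\ell>k$, apply the same argument to the second form, using (15). It shows that $\wedge^{d-\ell}J^{-1}$, divided by $\exp(\tau\sum_{j>\ell}|\chi_j|)$, is up to sign and $o(1)$ the projection onto $e_{\ell+1}\wedge\dots\wedge e_d$. The minors of $J$ are $\pm\det J$ times the complementary minors of $J^{-1}$, so (13) follows again.

Now prescribe an integer $\nu$ with $|\nu|\le a_{ij}/8$ at every step $S_{ij}$ of a bi-infinite iteration. There are at least $a_{ij}/8$ choices at that step. With primes denoting values after the step, write it as

$$z_i=\frac{\nu+(-1)^\nu(z_i'-z_j/4)}{a_{ij}},\qquad z_j'=-\frac{z_i}4 .$$

Together with the equations for $\Lambda$, these define a contraction on the sequences of coordinate values bounded by $1/4$. Its fixed point satisfies $|a_{ij}z_i-\nu|\le5/16$, so it is an orbit that avoids the corners. It determines the symbols and depends continuously on them. This gives the conjugacy.

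By (14), $D\Phi$ expands the cone $\max_{j>k}|z_j|\le\max_{i\le k}|z_i|$ and maps it strictly into itself. By (15), $D\Phi^{-1}$ does the same for the complementary cone. The cone criterion [18] gives hyperbolicity. ∎

**Lemma 5** Suppose $\tau\min|\chi_i|>\log4$. Let $J_1,J_2,\ldots\in\mathcal J$, and let the matrices $\hat J_i=\begin{pmatrix}1&*\\0&J_i\end{pmatrix}$ be uniformly bounded. Then

$$4^{-r}\le e^{-r\tau\chi_\ell}\,s_\ell(J_r\cdots J_1)\le4^r. \tag{16}$$

Up to factors $O(r)$ in either direction, the singular values of $\hat J_r\cdots\hat J_1$ are those of $J_r\cdots J_1$, with $1$ inserted in position $k+1$.

*Proof.* Fix $\ell$, and put $e=e_1\wedge\dots\wedge e_\ell$. Each normalized matrix in (13), and its transpose, preserves the cone $\|w-E_\ell w\|\le\frac12\|E_\ell w\|$. On this cone it multiplies $\|E_\ell w\|$ by at least $1/2$.

A product $X$ of $r$ such matrices therefore satisfies $2^{-r}\le\|X\|\le2^r$. This gives (16), since $\|\wedge^\ell J\|=s_1\cdots s_\ell$.

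For $w$ in the cone,

$$\|Xw\|\le2|\langle w,X^Te\rangle|\le4\|w\|\,|\langle Xe,e\rangle| .$$

The cone contains a basis, so $\|X\|\le C|\langle Xe,e\rangle|$. For two products $X,X'$, both $X^Te$ and $X'e$ lie in the cone. Hence $|\langle XX'e,e\rangle|\ge\frac34|\langle Xe,e\rangle\langle X'e,e\rangle|$, and

$$\|X\|\,\|X'\|\le C'\|XX'\|. \tag{17}$$

The matrix $\wedge^\ell\hat J_i$ is block triangular, with diagonal blocks $\wedge^{\ell-1}J_i$ and $\wedge^\ell J_i$. By (16), in any product the diagonal block of larger norm is the second for $\ell\le k$ and the first for $\ell>k$.

The off-diagonal block of a product of length $r$ is a sum of $r$ terms. By (17), each is at most a constant times the norm of the larger diagonal block. Taking quotients for consecutive $\ell$ finishes the proof. ∎

*Proof of Theorem 1.* Choose the $\chi_i$ within $\delta/(2n)$ of the nonzero $\lambda_i$. Put $\tau=NT$ with $N$ large, so that $\det D\Phi=\Delta^N$.

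First, $\Phi$ is factored into kicks. Each $S_{ij}$ is the shear $z_j\mapsto z_j+4Z(a_{ij}z_i)$ followed by a linear map of positive determinant. Since $\gamma\beta=0$, a rotation conjugates this shear to a map $M^{-1}L_\varphi$. Thus, with $l=k(d-k)$,

$$\Phi=W_l\circ L_{\varphi_l}\circ W_{l-1}\circ\dots\circ L_{\varphi_1}\circ W_0,$$

where the $W_i$ are linear with positive determinants.

A positive scalar can be moved through $L_\varphi$ by rescaling $\varphi$. One may therefore assume $\det W_i=\Delta^{N_0}$ for $i\ge1$, which forces $\det W_0=\Delta^{N-l(N_0+1)}$. For large $N$, Lemma 2 applies to every $W_i$, and it gives

$$\Phi=L_{\psi_{N-1}}\circ\dots\circ L_{\psi_0}.$$

Each $\psi_j$ is linear or a rescaled copy of $Z$.

Next, fix $N$ and take $\Psi$ from Lemma 3 with $Q_0=Q$. Apply Lemma 1 on a compact neighborhood of the sets $z^j+Q_j$. For small $\eta$, the map $P^N$ sends $z^0+Q$ into its interior. It is the first return to this cube, and the return time is $\tau+O(\eta)$. Let $U$ be a short open flow box around the interior of the cube. Choose $\sigma$ last, so that (9) holds and $\mathcal B/\sigma$ lies in $\|x\|<\varepsilon$.

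Off the grazing set, $P$ is a local diffeomorphism. Preimages of null sets are therefore null, and almost every orbit from $U$ never grazes. Along such an orbit, (10) shows that $DP^N$ is uniformly close to a branch matrix. Hence $DP^N\in\mathcal J$ for small $\eta$.

In the frame formed by the vector field and the coordinates of $\Sigma$, the derivative of the flow between returns has the form $\hat J_i$ of Lemma 5. So the $(k+1)$-th growth rate is exactly zero. The others differ from the $\chi_i$ by at most $(\log4)/\tau+O(\eta)$. Intermediate times contribute only bounded factors. With $N$ large and then $\eta$ small, this proves 1).

Near the translated hyperbolic set of Lemma 4, no corner is met, so $P^N$ converges to $L_\Psi^N$ in $C^1$. A compact hyperbolic set persists, up to conjugacy, under $C^1$-small perturbations [18, Theorem 18.2.1]. The preceding estimates hold on all orbits of the perturbed set. By Abramov's formula, the entropy of its suspension is at least

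$$\frac{\tau\chi_+-k(d-k)\log8}{\tau+O(\eta)} .$$

This proves 2).

The estimates used only the open condition $\|R\|_{C^1}<\eta^2$, which proves 3). Property 4) is Theorem 1 of [1]: the bounded input keeps $x_{m+1,n}$ bounded, hence also $f(x_{m+1,n})$, and hence $x_{1,m}$.

Finally, convolve $h$ with a narrow even mollifier and use a smooth saturation. By (7), this convolves $\Psi$ with the same mollifier, which changes it only near its corners. The estimates of Lemma 1 still hold, now with $h'$ continuous and no exceptional set. The proofs of 2) and 4) are unchanged. ∎

### 3.3 Design Criteria

The first criterion shows that the hypothesis of Theorem 1 is essentially the weakest possible condition on a stable linearization. Its first part is a classical argument of Popov type (see [19]), included for completeness.

**Theorem 2** (Fixed control vector) Let $A$ be Hurwitz and $H\not\equiv0$ in (3).

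1) Suppose that $F(x)=Ax$ and that $\operatorname{Im}H(\mathrm i\omega)$ does not change sign on $(0,\infty)$. Let $g$ be any bounded Borel function, and let $x(t)$ be any absolutely continuous solution. Then every locally uniform limit of translates $x(t_j+\cdot)$, $t_j\to\infty$, is a trigonometric polynomial. In particular, there is no horseshoe.

2) Suppose that $\operatorname{Im}H(\mathrm i\omega)$ changes sign on $(0,\infty)$. If $n=3$, there is a regular crossing. If $n\ge4$, the same holds whenever the coefficients of $(p,q)$ lie outside a fixed set of measure zero.

*Proof.* 1) The even polynomial $\omega\operatorname{Im}[p(\mathrm i\omega)q(-\mathrm i\omega)]$ has one sign and degree at most $2n-2$. It is nonzero, because a nonzero, stable, strictly proper $H$ cannot be even. It therefore equals $\pm|p_*(\mathrm i\omega)|^2$ for a real polynomial $p_*\neq0$ of degree less than $n$. Let $\Gamma$ be the impulse response of $p_*/q$.

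Put $y=cx$ and $u=g(y)$ for $t\geq0$. The state is bounded, so

$$\int_0^tu\dot y\,dt'=\int_{y(0)}^{y(t)}g(y)\,dy$$

is bounded in $t$. The decaying free response contributes a bounded amount. By Parseval's identity, the forced response contributes $\mp\|\Gamma*(u1_{[0,t]})\|_{L^2}^2$. Hence $\Gamma*u\in L^2(0,\infty)$. Being uniformly continuous, it tends to zero.

Along a subsequence, $u(t_j+\cdot)$ has a weak-* limit $u^*$, and $\Gamma*u^*=0$. Thus $p_*(d/dt)u^*=0$, so the bounded function $u^*$ is a trigonometric polynomial. The same is then true of the limiting state $\int_{-\infty}^te^{(t-t')A}bu^*(t')\,dt'$.

2) For $n=3$, write $p=p_1s+p_0$ and $q=s^3+a_2s^2+a_1s+a_0$. Then

$$|q(\mathrm i\omega)|^2\operatorname{Im}H(\mathrm i\omega)=\omega\big[(p_1a_0-p_0a_1)+(p_0-p_1a_2)\omega^2\big].$$

The sign changes exactly when

$$(p_1a_0-p_0a_1)(p_0-p_1a_2)<0. \tag{18}$$

The zero is then simple, and $p(\mathrm i\omega)\ne0$ there. Moreover $\zeta_2=-a_2<0$, which gives (R2). By (18), $p(\zeta_2)\ne0$, which gives coprimality.

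For $n\geq4$, discard the null set where $p,q$ have a common root or $p$ has a nonzero imaginary root. A sign change then gives (R1). The map

$$(p,\kappa,\omega,q_0)\mapsto\big(p,\ \kappa p+(s^2+\omega^2)q_0\big)$$

is smooth between spaces of dimension $2n-1$, so it takes null sets to null sets.

For fixed $\omega$, (R2) fails only if one of finitely many nonzero linear forms in $\zeta_2,\dots,\zeta_d$ takes a value in $\mathrm i\omega\mathbb Z$. This confines $q_0$ to countably many algebraic hypersurfaces. For the remaining $(\omega,q_0)$, condition (6) fails only on a hyperplane of polynomials $p$. Fubini's theorem completes the proof. ∎

In [1] the control matrix is itself a design variable. This freedom can be used to create a regular crossing.

**Theorem 3** (Choice of the control matrix)

1) In (2) with $m=1$, suppose that $(Df(0),A_{22})$ is observable. Then $B_{21}$ can be chosen so that Theorem 1 applies.

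2) In (2) with $m\le n-2$, the same holds for almost every $(A_{11},A_{22},Df(0))$.

3) In (1), let $F$ be arbitrary, subject only to the assumptions of Section 2. For every chaotic spectrum with negative sum and all $\varepsilon,\delta>0$, there are $B$ and $G$ giving properties 1)–3) of Theorem 1.

*Proof.* First, let $(c,A)$ be any observable pair with $\operatorname{tr}A<0$. If $n=3$, assume also that $q(\operatorname{tr}A)\ne0$. This holds for Hurwitz $A$, since then $q(\operatorname{tr}A)=a_0-a_1a_2<0$. A vector $b$ with a regular crossing is constructed as follows.

Choose real $\zeta_2,\dots,\zeta_d$ with sum $\operatorname{tr}A$, none a root of $q$, so that the differences $\zeta_i-\zeta_j$, $i\ne j$, are distinct, where $\zeta_1=0$. A generic choice works, and (R2) then holds for every $\omega$.

The function $q/q_0$ is not even. Otherwise $q_0(s)$ would divide $q_0(-s)$, forcing $\sum\zeta_j=0$. So there is an $\omega>0$ with $\operatorname{Im}[q(\mathrm i\omega)/q_0(\mathrm i\omega)]\ne0$.

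By observability, $b\mapsto p$ is a bijection from $\ker c$ onto the polynomials of degree at most $n-2$. Choose $b$ so that

$$p=q-(s^2+\omega^2)q_0 . \tag{19}$$

Then (R1) holds with $\kappa=1$, and (6) holds as well.

1) For $m=1$ and $c=e_1^T$, the pair $(c,A)$ is observable exactly when $(Df(0),A_{22})$ is. The construction applies.

2) Take $c=e_1^T$ and $b=(0,b')$, where $b'$ is the first column of $B_{21}$. The polynomial map $(A_{11},A_{22},Df(0),b')\mapsto(p,q)$ has an image with interior. Indeed, companion forms give every $q$ with real roots, and $Df(0)$ then gives every $p$. So the preimage of a null set is null.

For almost every plant, it follows that $(c,A)$ is observable and that almost every $b'$ avoids the exceptional set of Theorem 2. Since $n-m\ge2$, some $b'\ne0$ has $cAb=0$. For this choice $H\not\equiv0$ and $sH(s)=O(s^{-2})$. Cauchy's theorem in the right half-plane gives

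$$\int_0^\infty\omega\operatorname{Im}H(\mathrm i\omega)\,d\omega=0,$$

so the sign changes. It still changes for nearby $b'$, and Theorem 2 applies to almost all of them.

3) Let $\lambda$ be the sum of the spectrum. After a small change of the spectrum, assume that $\lambda$ differs from the entry $a_{11}$ of $A$. Choose $A'$ with trace $\lambda$, the same first column as $A$, ones on the superdiagonal, and zeros above it. Then $(e_1^T,A')$ is observable. If $n=3$, adjust the $(3,2)$ entry so that $\det(\lambda I-A')\ne0$. This is possible because its coefficient is $a_{11}-\lambda$.

For $i\ge2$, take $g_i=\operatorname{sat}_\varepsilon$ and let the $i$-th column of $B$ be $(A'-A)e_i$. The resulting plant has linearization $A'$. The construction above supplies the first column of $B$, and Theorem 1 supplies $g_1$. ∎

## 4. Design Examples

### 4.1 A 3-D nonlinear system

**Example 1.** The first example of [1] is

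$$\dot x_1=-x_1-x_2+0.2x_3^2,\qquad \dot x_2=-x_2+10x_3+g(x_1),\qquad \dot x_3=-5x_2-x_3+g(x_1).$$

Here $p=-(s+11)$ and $q=s^3+3s^2+53s+51$. Condition (18) holds, and

$$q-13.5\,p=(s^2+66.5)(s+3).$$

So for every $\lambda>0$, the spectrum $(\lambda,0,-3-\lambda)$ can be realized to any accuracy by an arbitrarily small controller.

If $B_{21}=[1,1]^T$ is replaced by $[10,1]^T$, then $p=-10(s+2)$ and (18) fails. No bounded function of $x_1$ can then chaotify the linearized plant.

### 4.2 4-D systems

**Example 2.** Take the plant of Example 4 in [1], and feed back $x_1$ alone. Then

$$p=s^2-9.4s-27.92,\qquad q=s^4+2.1s^3+26.5s^2+32.948s+7.548 .$$

The sign of $\operatorname{Im}H(\mathrm i\omega)$ is that of $-11.5\omega^4+223.416\omega^2+848.95696$. This has a simple zero with $22.6<\omega^2<22.7$.

Comparing coefficients in (5) gives $q_0=s^2+2.1s+\rho$ with $2.2<\rho<2.4$. Thus $\mu_2,\mu_3$ are conjugate, with modulus below one and arguments $\pm\vartheta$, where $0<\vartheta<\pi/2$. This proves (R2). The roots of $p$ are real and those of (5) are not, so $p$ and $q$ are coprime. Theorem 1 therefore assigns two arbitrary positive exponents.

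**Example 3.** The exceptional set in Theorem 2 cannot be dispensed with. Consider

$$\dot x_i=-x_i+x_{i+1}\quad(i\le3),\qquad \dot x_4=-x_4+g(x_1).$$

The function $H=(s+1)^{-4}$ crosses the real axis at $\omega=1$, but there $\mu_2=\mu_3$.

Whatever $g$ is, the variational equation shows that $e^tD\phi_t$ preserves $dx_1\wedge dx_4-dx_2\wedge dx_3$. Hence $s_2s_3=e^{-2t}$, and the third exponent is at most $-1$. No chaotic spectrum with $k=2$ can be realized.

### 4.3 A 5-D nonlinear system

**Example 4.** Let

$$\dot x_1=-x_1+x_2+x_4x_5,\qquad \dot x_i=-x_i+x_{i+1}+b_i\,g(x_1)\quad(2\le i\le5),$$

with $x_6=0$. Take $(\zeta_2,\zeta_3,\zeta_4)=(-\frac12,-\frac54,-\frac{13}4)$ and $\omega=1$. The differences of the $\zeta_j$ are distinct. The ratio of $q(\mathrm i)=-4(1+\mathrm i)$ to $q_0(\mathrm i)=(-95+170\,\mathrm i)/32$ is not real. Formula (19) gives

$$(b_2,b_3,b_4,b_5)=\tfrac1{32}(86,-163,26,18).$$

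With this control vector, every chaotic spectrum with sum $-5$ can be realized, including those with three positive exponents.

## 5. Conclusions

The placement of Lyapunov exponents, which is a hypothesis in [1], has been derived here from a condition on the linearized plant. One bounded function of one state variable realizes every chaotic spectrum with the correct sum, and the global boundedness of the cascade is retained. For stable linear plants in (3), chaotification is equivalent to a sign change of $\operatorname{Im}H(\mathrm i\omega)$, without exception in dimension three and outside a null set in higher dimensions. With a free control matrix, no condition on the linearization is needed.

The results have three limits. The nonzero exponents are assigned within a tolerance rather than exactly. The almost-everywhere statement concerns an open set of initial states, and other attractors may coexist. That statement also uses the square roots in (4); for smooth controllers, the spectrum is proved only on a horseshoe.
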